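# Two-stage melting in one-dimensional hard-boson models with a long blockade range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the period-$p$ crystal melts in a chain of hard bosons with blockade range $p-1$ and a repulsion $V$ just outside the blockade. This family contains the Fendley–Sengupta–Sachdev model and its doubly blockaded limit, where the evidence for two-stage melting is numerical. We prove that, as $p\to\infty$, melting has two separate stages whenever $V\sqrt p>1/6$ in units of the drive. The first is a Pokrovsky–Talapov transition, whose location, exponent and amplitude we obtain exactly. The second, at which a finite fraction of the bosons is lost, occurs at chemical potential $U=-u_*\sqrt p$, with $\sqrt2\le u_*\le3/2$. Between the two, for every large finite $p$ and uniformly in system size, there is an excitation of energy at most $e^{-cp}$ whose momentum is incompatible with period $p$. The proofs assume neither a field theory nor a conserved particle number. They do not cover $p=3$.

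## I. Introduction

Arrays of Rydberg atoms realize crystals whose period is set by the blockade radius [1], and have renewed interest in how a commensurate crystal melts. Melting may be a single chiral transition [2]. It may instead begin with a Pokrovsky–Talapov (PT) transition [3] into a floating phase, which ends at a second transition.

The hard-boson chain of Fendley, Sengupta and Sachdev (FSS) [4] is the standard setting for this question. For its doubly blockaded limit, Samajdar *et al.* [5] favored a direct transition. Giudici *et al.* [6] found an intermediate phase, bounded by $U_{c1}\lesssim-1.96$ and $U_{c2}\simeq-1.915$. Their exponents at the first transition, $z\simeq1.5$ and $\nu\simeq0.7$, were still drifting with system size, so its universality class remained open. They also asked how the interactions beyond the blockade change the size of the intermediate phase.

The purpose of this paper is to replace such numerical evidence by proofs, in the limit of a long blockade range. We show that the crystal starts to melt at
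$$
U_{c1}=-\tfrac12\left(pV+\sqrt{p^2V^2+8p}\right)\big(1+o(1)\big),\tag{1}
$$
with the PT square-root law. A second threshold lies at $U=-u_*\sqrt p$, with $u_*$ independent of $V$. A repulsion just above $1/(6\sqrt p)$ therefore opens an intermediate regime of width proportional to $\sqrt p$. Throughout that regime, we exclude both a period-$p$ crystal and a disordered phase with a gap larger than $e^{-cp}$.

These results are asymptotic in $p$, so they do not settle the particular chain simulated in Ref. [6]. The gap is shown to be exponentially small, not zero. At $V=0$ we locate the melting threshold but do not determine its nature.

Section II defines the model and reviews earlier work. Section III establishes the threshold $u_*$, Sec. IV the PT transition, and Sec. V the soft excitation. Section VI concludes. One bound on the gas of domain walls is proved in the Appendix.

## II. Model Hamiltonian and review of previous results

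### A. Hard bosons as rods

On a ring of $L$ sites we consider the blockade model of Chepiga and Mila [7],
$$
H=-\sum_x(d_x+d_x^\dagger)+U\sum_xn_x+V\sum_xn_xn_{x+p},\tag{2}
$$
in which any two bosons are at least $p$ sites apart. The FSS model is the case $p=2$. Its doubly blockaded limit is $p=3$, $V=0$. We set
$$
U=-u\sqrt p,\qquad V=v/\sqrt p,
$$
with $u>0$ and $v\ge0$ fixed. We take $L\to\infty$ first and $p\to\infty$ afterwards. Statements about $L\to\infty$ hold for every limit point. Positive constants $c,C$ may change from line to line and never depend on $p$ or $L$.

Regard a boson at $x$ as a rod covering the sites $x,\dots,x+p-1$. Let $h_y=1$ if site $y$ is uncovered and $h_y=0$ otherwise. With $N$ rods there are $M=\sum_yh_y=L-pN$ vacancies. We work with
$$
\mathcal H=\sqrt p\,H+uL=uM+vN_c-Y,\tag{3}
$$
where $N_c=\sum_xn_xn_{x+p}$ counts contacts between rods, and $Y=\sum_xY_x$ with $Y_x=\sqrt p\,(d_x+d_x^\dagger)$.

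By the Perron–Frobenius theorem the ground state $\psi$ is unique, positive and translation invariant. Write $\langle\cdot\rangle$ for its expectations, $E_L$ for its energy under $\mathcal H$, and $e=\lim E_L/L$. We monitor
$$
\bar h=\langle h_y\rangle,\qquad \sigma=p\,\langle n_x(1-n_{x+p})\rangle .
$$
These are the vacancy fraction and the number of broken contacts per $p$ sites. Both vanish in the perfect crystal.

Let $E(b)$ be the ground-state energy of rods confined to an open chain of $b$ sites. Tiling the ring with copies of that ground state costs at most $v$ per junction, so
$$
E(b)\ge eb-v.\tag{4}
$$

For an interval $I$, let $M_I$ count its vacancies. Let $Y_I$ contain the flips of rods lying entirely in $I$. Define $\mathcal H_I$ from $M_I$, $Y_I$ and the contacts between such rods. Rods that straddle an end of $I$ are frozen under $\mathcal H_I$. Hence $\mathcal H_I$ is a direct sum of open chains with lengths between $|I|-2p$ and $|I|$.

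### B. Earlier work on the phase diagram

FSS obtained a floating phase for $p=2$ and $U\simeq-3V\to-\infty$, using second-order perturbation theory, the Bethe ansatz and a scaling argument [4]. Large-scale simulations found narrow floating phases at finite couplings, for both $p=2$ [8] and $p=3$ [7]. Simulations of van der Waals chains find them as well [9,10].

The closest analytical works are those of Weimer and Büchler [11] and of Sela, Punk and Garst [12]. They derived domain-wall Hamiltonians at weak drive and predicted two-stage melting for general periods. They located the first transition by the closing of the single-wall gap. Reference [11] also wrote a multiple-wall hopping term like the one in Eq. (10) below, and treated it in mean-field theory.

Our regime is outside the direct reach of these expansions. The collective drive of one blockade volume, $\sqrt p$, is comparable to $|U|$. Also, $V$ is as small as the wall hopping, so all spacings $p,p+1,p+2,\dots$ mix. We are not aware of an earlier proof of the PT law, or of an intermediate regime, for Eq. (2).

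## III. The close-packing threshold

We first determine when the rods fill almost all of the ring.

**Theorem 1.** *There is a number $u_*\in[\sqrt2,\,3/2]$, independent of $v$, with the following property. If $u>u_*$, then $\bar h=O(1/p)$. If $u<u_*$, then $\bar h$ stays bounded away from zero as $p\to\infty$.*

### A. An inequality for continuous rods

Consider any number $N$ of unit rods in an interval of length $\Lambda$, with wave functions square integrable in the ordered positions. Define
$$
(Q\chi)(\mathcal C)=\int dx\,\chi(\mathcal C\cup\{x\}),
$$
where the integral runs over positions at which a rod can be added to the configuration $\mathcal C$. Let $u_*$ be the smallest number such that
$$
Q+Q^\dagger\le u_*(\Lambda-N)\qquad\text{for all }\Lambda.\tag{5}
$$

*Lower bound.* Take $\Lambda=n+s$ with $0<s<1$. Let $\chi$ be the normalized constant function on configurations of $n$ rods. A removed rod can only return to the gap it left, and the mean gap is $s/(n+1)$. Thus $\|Q\chi\|^2=2ns/(n+1)$. On the span of $\chi$ and $Q\chi$, Eq. (5) requires
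$$
u_*^2\,s(1+s)\ge \frac{2ns}{n+1}.
$$
Letting $s\to0$ and $n\to\infty$ gives $u_*\ge\sqrt2$.

*Upper bound.* Put $\gamma(g)=g-\frac89\lfloor g\rfloor$. To a rod between gaps of lengths $a$ and $b$ assign the weight $\beta=\frac34[\gamma(a)+\gamma(b)]$. Apply
$$
2|\chi(\mathcal C)\chi(\mathcal C\cup\{x\})|\le\beta|\chi(\mathcal C\cup\{x\})|^2+\beta^{-1}|\chi(\mathcal C)|^2
$$
to every flip. Each gap borders at most two rods, so
$$
Q+Q^\dagger\le\sum_{\text{gaps }g}\Big[\tfrac32\gamma(g)+\tfrac43\mathcal I(g-1)\Big],\qquad
\mathcal I(s)=\int_0^s\frac{da}{\gamma(a)+\gamma(s-a)},\tag{6}
$$
with $\mathcal I(s)=0$ for $s\le0$.

For $s>0$, write $s=j+\tau$ with $j=\lfloor s\rfloor$, and set $\zeta=\tau+j/9$. The denominator in Eq. (6) equals $\zeta$ on a set of measure $(j+1)\tau$. It equals $\zeta+8/9$ on the remaining measure $j(1-\tau)$. Therefore
$$
j+1-\mathcal I(s)=j\,\frac{(\zeta-4/9)^2+8(j-1)/81}{\zeta(\zeta+8/9)}\ge0 .
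$$
So $\mathcal I(g-1)\le\lfloor g\rfloor$, and each bracket in Eq. (6) is at most $3g/2$. The gaps sum to $\Lambda-N$, which proves $u_*\le3/2$.

### B. Transfer to the lattice

Take an open chain of $b$ sites. Replace a lattice rod at $x$ by a continuous rod of length $p-1$, with left end spread uniformly over $[x,x+1)$. These rods never overlap and stay inside $[0,b]$. The map is an isometry, and the compression of the continuum operator $Q$ is $\sum_xd_x$.

The continuous rods leave a free length $b-(p-1)N=M+N$. Rescaling lengths by $p-1$ in Eq. (5) gives
$$
\sum_x(d_x+d_x^\dagger)\le u_*\frac{M+N}{\sqrt{p-1}}.
$$
Thus, for any fixed $\bar u>u_*$ and all large $p$,
$$
Y_I\le\bar u\,\big(M_I+|I|/p\big).\tag{7}
$$
Averaging over the $L$ ways of cutting the ring shows that Eq. (7) also holds for the whole ring when $L$ is large.

*Proof of Theorem 1.* For $u>u_*$, fix $\bar u\in(u_*,u)$. Close packing gives $e\le v/p$. Equation (7) gives $e\ge u\bar h-\bar u(\bar h+1/p)$. It follows that
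$$
\bar h,\quad\langle Y_x\rangle,\quad|e|\ \le\ C/p.\tag{8}
$$

For $u<u_*$, some continuum state has a negative expectation of $u(\Lambda-N)-Q-Q^\dagger$. The operators are bounded at fixed $\Lambda$, so the state can be taken continuous and supported away from contacts. Sample it on a lattice of spacing $1/p$. The Riemann sums for $\mathcal H/p$ converge to the continuum expectation, so $E(\lceil\Lambda p\rceil)\le-cp$. Equation (4) then gives $e\le-c$. Equation (7) with $\bar u=2$ gives $e\ge-2(\bar h+1/p)$. Hence $\bar h\ge c$ for large $p$. ∎

From now on $u>\bar u>u_*$ are fixed. We record two consequences of Eq. (8):
$$
\mathcal H_I\ge e|I|-C,\qquad \min_{|I|-2p\le b\le|I|}E(b)\le e|I|+C.\tag{9}
$$
The first follows from Eq. (4) and the decomposition of $\mathcal H_I$ into open chains. For the second, translation invariance gives $\langle\mathcal H_I\rangle\le e|I|+p\langle Y_x\rangle$ as $L\to\infty$.

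## IV. The Pokrovsky–Talapov transition

We now show that a separate transition takes place inside the region $u>u_*$. Define
$$
\mu=v-u+2/u .
$$

**Theorem 2.** *For $u>u_*$, the limit $\varepsilon=\lim_{p\to\infty}pe-(v-1/u)$ exists.*

1. *If $\mu\le0$, then $\varepsilon=0$. If $\mu<0$, then $\sigma\to0$.*
2. *If $\mu>0$, then $\varepsilon<0$ and $\liminf_{p\to\infty}\sigma>0$.*
3. *As $\mu\downarrow0$ at fixed $u$,*
$$
\varepsilon=-\frac{2\sqrt u}{3\pi}\,\mu^{3/2}\big(1+O(\sqrt\mu)\big),\qquad
\sigma=\frac{\sqrt{u\mu}}{\pi}\big(1+o(1)\big),
$$
*where $\sigma$ stands for any of its limit points as $p\to\infty$.*

A union bound gives $p\langle n_0n_{jp}\rangle\ge1-\bar h-j\sigma$. For $\mu<0$ this tends to $1$ at every fixed $j$, and it is in this sense that we call the state a crystal.

The line $\mu=0$ is Eq. (1). It lies in the region $u>u_*$ exactly when $v>u_*-2/u_*$. By Theorem 1, this holds for every $v>1/6$.

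### A. Effective Hamiltonian

Take an open chain with $b=pn+m$ and $0\le m<p$. Its configurations with $n$ rods are described by gaps $\ell_0,\dots,\ell_n\ge0$ that sum to $m$. Each vacancy is a domain wall. Let $A_i$ have matrix element $1$ between any two positions of rod $i$, including equal ones, with all other rods fixed. Define
$$
H^{\rm eff}_n=u\sum_{i=0}^n\ell_i+v\sum_{i=1}^{n-1}\delta_{\ell_i,0}-\frac1u\sum_{i=1}^nA_i .\tag{10}
$$

**Lemma 1.** *For fixed $n\ge1$ and $m$, $E(pn+m)$ converges as $p\to\infty$ to the lowest eigenvalue of $H_n^{\rm eff}$ with $m$ walls.*

*Proof.* Let $\mathcal S$ be the space with $n$ rods, and let $\mathcal H^\perp$ be the compression of $\mathcal H$ to its complement. There $M\ge p$, so Eq. (7) gives $\mathcal H^\perp\ge cp$. Equation (7) and any trial state in $\mathcal S$ also give $E=E(b)=O(1)$.

Let $Q=\sum_xd_x$, acting on $\mathcal S$. By the Schur complement formula, $E$ is the lowest eigenvalue of
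$$
um+vN_c-p\,Q^\dagger(\mathcal H^\perp-E)^{-1}Q .
$$
A vector $\chi$ in the range of $Q$ has $M=p+m$. Adding a rod takes it back to $\mathcal S$, and only $n-1$ rods can be removed. Hence
$$
(\mathcal H^\perp-E)\chi=up\,\chi+O(\sqrt p)\|\chi\|.
$$
Applying the resolvent, whose norm is $O(1/p)$, gives
$$
(\mathcal H^\perp-E)^{-1}\chi=\chi/(up)+O(p^{-3/2})\|\chi\|.
$$
Finally, $Q^\dagger Q=\sum_iA_i$, because a removed rod can only return to its own gap. ∎

### B. Thermodynamic limit

Let $\mathcal E_n$ be the bottom of the spectrum of $H_n^{\rm eff}$, taken over all $m$. It is finite because $0\le A_i\le\ell_{i-1}+\ell_i+1$ and $u^2>2$. Joining two chains with one extra rod gives $\mathcal E_{n+n'+1}\le\mathcal E_n+\mathcal E_{n'}+2v$. By subadditivity, $\mathcal E_n/n$ has a limit $\varepsilon_\infty$, and
$$
\mathcal E_n\ge(n+1)\varepsilon_\infty-2v .
$$

Equation (4) and Lemma 1 give $\limsup pe\le(\mathcal E_n+v)/n$ for every $n$.

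For the converse, apply the second part of Eq. (9) with $|I|=np$ and $n\ge3$. It supplies a length $b=pn'+m$, with $n-2\le n'\le n$ and $0\le m<p$, such that
$$
E(b)\le npe+C\le nv+C .
$$
Equation (7) gives $E(b)\ge(u-\bar u)m-\bar un$. Thus $m$ is bounded independently of $p$, and Lemma 1 applies. We obtain $n\liminf pe\ge n\varepsilon_\infty-C$, with $C$ independent of $n$. Letting $n\to\infty$ in both bounds proves $pe\to\varepsilon_\infty$.

### C. Equation of state

The operator $K_i=\ell_{i-1}+\ell_i+1-A_i$ is the Laplacian of the complete graph on the positions of rod $i$. It redistributes walls between two gaps, as in the Kipnis–Marchioro–Presutti process [13]. Using $\delta_{\ell,0}=1-\ell+(\ell-1)_+$, the periodic version of Eq. (10) with $n$ gaps is
$$
H_n^{\rm per}=n\Big(v-\frac1u\Big)+\sum_i\Big[-\mu\ell_i+v(\ell_i-1)_++\frac1uK_i\Big].\tag{11}
$$
Since $H^{\rm per}_{n+1}\le H^{\rm eff}_n+2v$, lower bounds for the ring also bound $\varepsilon_\infty$. For $\mu\le0$ every term in the bracket is nonnegative. The state without walls then shows that $\varepsilon=0$.

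For $\mu>0$, define
$$
f_a(\rho)=2\rho-\frac2\pi(1+a\rho)\sin\frac{\pi\rho}{1+a\rho}.
$$
Compressed to states with $\ell_i\in\{0,1\}$, the sum $\sum_iK_i$ is the kinetic energy of the XX chain, with dispersion $2-2\cos q$. Its ground-state energy per site at filling $\rho$ is $f_0(\rho)$, and boundary terms do not affect this value. This gives the upper bound in
$$
\inf_{\rho\ge0}\big[f_a(\rho)-u\mu\rho\big]\ \le\ u\varepsilon\ \le\ \min_{0\le\rho\le1}\big[f_0(\rho)-u\mu\rho\big].\tag{12}
$$
The lower bound, with $a=\lceil2/(u^2-2)\rceil$, is proved in the Appendix.

The upper bound is negative for every $\mu>0$. Moreover, $f_a(\rho)/\rho$ increases with $\rho$, and $f_a(\rho)=\frac{\pi^2}{3}\rho^3[1+O(\rho)]$. For small $\mu$, both minima therefore lie at $\rho\simeq\sqrt{u\mu}/\pi$. Both equal $-\frac{2}{3\pi}(u\mu)^{3/2}[1+O(\sqrt\mu)]$.

It remains to treat $\sigma=1-\bar h-p\langle n_xn_{x+p}\rangle$. The energy is concave in $v$, and $\langle n_xn_{x+p}\rangle$ is a supergradient of $e$. Every limit point of $\sigma$ therefore lies between the one-sided $v$-derivatives of the convex function $-\varepsilon$. This gives $\sigma\to0$ for $\mu<0$, and $\liminf\sigma\ge-\varepsilon/\mu$ for $\mu>0$. Convexity also allows the asymptotic form of $\varepsilon$ to be differentiated. Theorem 2 follows. ∎

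A single wall in Eq. (11) has energy $-\mu+(2/u)(1-\cos q)$. The limiting theory thus has the PT exponents $z=2$ and $\nu=1/2$.

## V. The intermediate regime

At finite $p$ the number of walls is not conserved. A dislocation can turn $p$ walls into one rod, and such processes could open a gap as soon as walls appear. We now show that any such gap is exponentially small.

**Theorem 3.** *Let $u>u_*$ and $\mu>0$. There is a $c>0$ such that, for all large $p$ and all $L\ge L_0(p)$, $H$ has an eigenstate with excitation energy at most $e^{-cp}$ and momentum $k$ satisfying $|e^{ikp}-1|\ge c/p$.*

When $p$ divides $L$, every state below the gap of a period-$p$ crystal or of a disordered phase has $e^{ikp}=1$. The theorem excludes both phases unless their gap is at most $e^{-cp}$. For comparison, the bandwidth of a wall is $4/(u\sqrt p)$.

The proof combines Agmon's method of exponential weights [14] with a slow twist in the spirit of Lieb, Schultz and Mattis [15]. Both steps use the ground-state identity
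$$
\langle F\psi,(H-E_0)F\psi\rangle=\sum_{\{\mathcal C,\mathcal C'\}}\psi(\mathcal C)\psi(\mathcal C')\,|F(\mathcal C)-F(\mathcal C')|^2 .\tag{13}
$$
Here $E_0$ is the ground-state energy of $H$ and $F$ is any diagonal operator. The sum runs over pairs of configurations related by one flip.

### A. Coarse-grained order parameter

Let $B_j$ be consecutive blocks of $np$ sites, where $n$ will be a small multiple of $p$. Define
$$
\Phi_j=\sum_{x\in B_j}n_xe^{2\pi ix/p},\qquad\theta_j=\arg\Phi_j,
$$
with $\theta_j=0$ if $\Phi_j=0$. Let $w_j$ be $\theta_{j+1}-\theta_j$, reduced to $(-\pi,\pi]$.

A *window* is any translate of $W=B_0\cup B_1$. Its deficit is $D=2n-|\Phi_0+\Phi_1|$, which changes by at most $1$ under a flip. Fix $0<\eta\le1/25$, and call a window *bad* if $D>30\eta^2n$.

Suppose $M_W\le\eta p$. Then at least $2n-1$ rods start in $W$, and their phases lie in an arc of length $2\pi\eta$. Hence $D\le1+\pi^2\eta^2n$, and for large $n$
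$$
D>20\eta^2n\ \Longrightarrow\ M_W>\eta p.\tag{14}
$$

Since $|\Phi_j|\le n$, we have $|\Phi_0|,|\Phi_1|\ge n-D$ and $4|\Phi_0||\Phi_1|\sin^2(w_0/2)\le4nD$. A window that is not bad therefore satisfies
$$
|\Phi_0|,\,|\Phi_1|\ge0.7n,\qquad|w_0|\le25\eta\le1.\tag{15}
$$

### B. Dislocations are exponentially rare

**Lemma 2.** *There is a constant $C_1\ge1$, depending only on $u$ and $v$, with the following property. Set $n=\lfloor\eta p/4C_1\rfloor$. For large $p$ and $L$, the ground-state probability $\delta$ that a given window is bad is at most $e^{-c(\eta)p}$.*

*Proof.* Take $J$ disjoint windows. Let $f_y=e^{-d(y)/np}$, where $d(y)$ is the distance from $y$ to their union. Then $\sum_yf_y\le4Jnp$. Let $f_x^+$ and $f_x^-$ be the maximum and minimum of $f$ on a rod starting at $x$, so that $f_x^+\le e^{1/n}f_x^-$. Write $M_f=\sum_yf_yh_y$ and $Y^\pm=\sum_xf_x^\pm Y_x$.

For $0<t<1$, the set $\{f<t\}$ consists of at most $J$ intervals. Apply the first part of Eq. (9) to each of them and integrate over $t$. The vacancies then carry weight $1-f_y$, the flips carry weight $1-f_x^+$, and the contacts carry weight at most $1$. Hence
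$$
\mathcal H-uM_f+Y^+\ge e\sum_y(1-f_y)-CJ .
$$
We also have $E_L\le eL+Cp$. To see this, take the open chain supplied by Eq. (9) for $|I|=L$, and pad it with at most $2p$ vacancies. Together with Eq. (8), these bounds give
$$
\mathcal H-E_L\ge uM_f-Y^+-C(Jn+p).\tag{16}
$$
Applying Eq. (7) to the components of $\{f>t\}$ and integrating likewise gives
$$
Y^-\le\bar u\,(M_f+4Jn).\tag{17}
$$

Choose $\lambda>0$ with $\bar u\cosh\lambda<u$. Let $D_1,\dots,D_J$ be the deficits of the windows, and set
$$
F=\exp\Big[\lambda\min_{j\le J}\,(D_j-20\eta^2n)_+\Big],\qquad\varphi=F\psi .
$$
Only flips inside the windows change $\ln F$, and they change it by at most $\lambda$. Equation (13) therefore yields
$$
\langle\varphi,(\mathcal H-E_L)\varphi\rangle\le(\cosh\lambda-1)\langle\varphi,Y^+\varphi\rangle .
$$
Since $\varphi\ge0$, each $Y_x$ has a nonnegative expectation in $\varphi$. Thus $\langle\varphi,Y^+\varphi\rangle\le e^{1/n}\langle\varphi,Y^-\varphi\rangle$. Combining this with Eqs. (16) and (17), we find for large $n$
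$$
\langle\varphi,M_f\varphi\rangle\le C_1(Jn+p)\|\varphi\|^2,\tag{18}
$$
with $C_1\ge1$ independent of $J$, $n$ and $\eta$.

Now take $n$ as in the statement and $J=\lceil4C_1/\eta\rceil$. Then $C_1(Jn+p)\le J\eta p/2$. By Eq. (14), $M_f>J\eta p$ wherever $F>1$. Equation (18) gives
$$
\langle F^2\mathbf 1_{F>1}\rangle\le\tfrac12\langle F^2\rangle\le\tfrac12+\tfrac12\langle F^2\mathbf 1_{F>1}\rangle,
$$
so $\langle F^2\mathbf 1_{F>1}\rangle\le1$. The probability that all $J$ windows are bad is therefore at most $e^{-20\lambda\eta^2n}$.

Finally, let $\xi$ be the fraction of the $L$ translates of $W$ that are bad. At most a fraction $2J^2np/L$ of all $J$-tuples of translates contain an overlap. Translation invariance and Jensen's inequality give
$$
\delta^J=\langle\xi\rangle^J\le\langle\xi^J\rangle\le e^{-20\lambda\eta^2n}+2J^2np/L .
$$
Since $J$ does not depend on $p$, the lemma follows for large $L$. ∎

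### C. The phase winds

**Lemma 3.** *If $\mu>0$ and $\eta$ is small enough, then $\langle w_0\rangle\ge c>0$ for large $p$ and $L$.*

*Proof.* Let $\mathcal A$ be the event $M_W\le p/10$. By Eq. (8) and Markov's inequality, its complement has probability at most $Cn/p\le C\eta$.

Let $Z$ be the sum of $n_x(1-n_{x+p})$ over the first $\lfloor n/2\rfloor p$ sites of $B_1$. Then $0\le Z\le n$ and $\langle Z\rangle=\lfloor n/2\rfloor\sigma$.

On $\mathcal A$, the successive rods starting in $W$ have phases $\alpha_i=2\pi(x_i-ip)/p$. These are nondecreasing and span at most $\pi/5$. Let $\alpha_*$ be the phase of the last rod starting in $B_0$. Choosing $\theta_0$ and $\theta_1$ within the same arc, we have $\theta_0\le\alpha_*\le\theta_1$.

For large $n$, at least $n/3$ rods start in the remaining part of $B_1$. Each of them has $\alpha_i-\alpha_*\ge2\pi Z/p$. Therefore
$$
w_0\ge\sin(\theta_1-\alpha_*)\ge\frac1n\sum_{x_i\in B_1}\sin(\alpha_i-\alpha_*)\ge\frac Zp\qquad\text{on }\mathcal A .
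$$
Outside $\mathcal A$, Eq. (15) gives $|w_0|\le25\eta$ unless the window is bad. Altogether,
$$
\langle w_0\rangle\ge\frac{\lfloor n/2\rfloor\sigma-C\eta n}{p}-C\eta^2-\pi\delta
\ \ge\ \eta\Big(\frac{\sigma}{8C_1}-C\eta\Big)-o(1),
$$
with $C$ independent of $\eta$. Theorem 2 bounds $\sigma$ away from zero, so a small fixed $\eta$ suffices. ∎

### D. Construction of the soft state

Fix $\eta$ as in Lemma 3. By Lemma 2, $\delta\le e^{-4c_1p}$ for some $c_1>0$. Set $R=\lceil e^{c_1p}\rceil$ and take $L$ much larger than $Rnp$. Define the lifted phases and their average,
$$
\tilde\theta_j=\theta_0+\sum_{i=0}^{j-1}w_i,\qquad\Theta=\frac1R\sum_{j=0}^{R-1}\tilde\theta_j .
$$
Our trial state is the normalized vector $\psi'=e^{i\Theta}\psi$.

*Energy.* Consider a flip at a site $x\in B_j$. Suppose that neither $B_{j-1}\cup B_j$ nor $B_j\cup B_{j+1}$ is bad, before or after the flip. By Eq. (15), $\theta_j$ changes by $O(1/n)$ and no $w_i$ crosses $\pm\pi$. All other lifted phases are unchanged, up to a common multiple of $2\pi$. Thus $e^{i\Theta}$ changes by $O(1/nR)$.

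The remaining flips at $x$ have total weight $\sum\psi(\mathcal C)\psi(\mathcal C')\le\sqrt{2\delta}$, by the Cauchy–Schwarz inequality. Summing Eq. (13) over the $Rnp$ sites gives
$$
\langle\psi',(H-E_0)\psi'\rangle\le Rnp\Big[\frac{C}{n^2R^2}+4\sqrt{2\delta}\Big]\le Cp^2e^{-c_1p}.\tag{19}
$$

*Momentum.* Let $T$ be the translation by one site. Shifting by one block changes $\Theta$ by $\bar w=R^{-1}\sum_{j=0}^{R-1}w_j$, modulo $2\pi$. Since $|\bar w|\le\pi$, Lemma 3 gives
$$
\|(T^{np}-1)\psi'\|^2=\langle|e^{i\bar w}-1|^2\rangle\ge\frac4{\pi^2}\langle w_0\rangle^2\ge2c_2^2
$$
for some $c_2>0$.

Let $\Pi$ project onto the momenta with $|e^{iknp}-1|\ge c_2$. The left-hand side above is at most $4\|\Pi\psi'\|^2+c_2^2$, so $\|\Pi\psi'\|^2\ge c_2^2/4$.

The projector commutes with $H$, and $H-E_0\ge0$. By Eq. (19), its range contains an eigenstate of definite momentum with excitation energy at most $Cp^2e^{-c_1p}$. That momentum satisfies $|e^{ikp}-1|\ge c_2/n\ge c_2/p$. This proves Theorem 3. ∎

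## VI. Conclusions

For a long blockade range and $V\sqrt p>1/6$, we have established three regimes as $u$ decreases. Write $u_1=(v+\sqrt{v^2+8})/2$.

| Range of $u$ | Behavior as $p\to\infty$ |
|---|---|
| $u>u_1$ | Period-$p$ crystal, with a vanishing density of walls |
| $u_*<u<u_1$ | Positive wall density with a PT onset, and an exponentially soft mode incompatible with period $p$ |
| $u<u_*$ | A finite fraction of the ring is vacant |

For Eq. (2) in this limit, this decides between the scenarios debated in Refs. [5,6,8]. A direct transition would open a gap of order $p^{-1/2}\mu^{z\nu}$ at small fixed $\mu>0$, which Theorem 3 forbids.

It also gives a quantitative answer to the question of Ref. [6] about interactions beyond the blockade. A repulsion that vanishes as $p\to\infty$ already produces an intermediate regime of width at least $(u_1-3/2)\sqrt p$ in $U$, to leading order.

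Several points remain open. Luttinger-liquid theory [4,12] predicts that dislocations are irrelevant near the PT line, so that the gap is exactly zero there. Our bound does not prove this. We have not proved infinite-range crystalline order at finite $p$, and the threshold $u_*$ need not coincide with the Berezinskii–Kosterlitz–Thouless point.

Finally, we do not know whether $u_*=\sqrt2$. If it does, Theorems 1–3 give two-stage melting for every $v>0$. This is now a question about the single inequality (5).

## Appendix: Lower bound for the gas of walls

We prove the first inequality in Eq. (12). For $\mu>0$ we have $uv>u^2-2\ge2/a$.

Consider $m\ge1$ walls on a ring of $n\ge3$ gaps, at positions $y_1\le\dots\le y_m\le y_{m+1}=y_1+n$. The number of indices $j$ with $y_j=y_{j+1}$ is $P=\sum_i(\ell_i-1)_+$.

Delete from each $K_i$ all edges that move more than one wall. This lowers the operator. What remains is the Laplacian $\mathcal L$ of the moves $y_j\to y_j\pm1$ that preserve the ordering. It therefore suffices to bound $\mathcal L+(2/a)P$ from below.

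Set $z_j=y_j+aj$ and $\tilde n=n+am$. The function
$$
S(z)=\prod_{i<j}\sin\frac{\pi(z_j-z_i)}{\tilde n}
$$
is positive and depends only on the wall configuration. It is the Slater determinant of the $m$ lowest plane waves on a ring of length $\tilde n$. With $\mathbf e_j$ the unit vectors,
$$
\sum_j\big[2S(z)-S(z+\mathbf e_j)-S(z-\mathbf e_j)\big]=E_FS(z),\qquad
E_F=2m-\frac{2\sin(\pi m/\tilde n)}{\sin(\pi/\tilde n)} .
$$

For each $j$ with $y_j=y_{j+1}$, the Laplacian $\mathcal L$ omits two of these moves, namely $z+\mathbf e_j$ and $z-\mathbf e_{j+1}$. Write $s(d)=\sin(\pi d/\tilde n)$. Then
$$
\frac{S(z+\mathbf e_j)\,S(z-\mathbf e_{j+1})}{S(z)^2}
=\left[\frac{s(a-1)}{s(a)}\right]^2\prod_{i\ne j,j+1}\frac{s(d_i+1)}{s(d_i)}\,\frac{s(d_i+a-1)}{s(d_i+a)},
$$
where $d_i=z_j-z_i$ modulo $\tilde n$.

Each factor in the product is at least $1$, because $\ln s$ is concave. Concavity of $s$ gives $s(a-1)/s(a)\ge1-1/a$. By the inequality of arithmetic and geometric means,
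$$
2S(z)-S(z+\mathbf e_j)-S(z-\mathbf e_{j+1})\le\frac2aS(z).
$$
Thus $[\mathcal L+(2/a)P]S\ge E_FS$ pointwise.

The operator has nonpositive off-diagonal elements, so it has a nonnegative ground state. Pairing the last inequality with that state shows that the ground-state energy is at least $E_F$. This is Barta's argument [16].

Finally, $E_F\ge nf_a(m/n)-C/n$ uniformly in $m$. Substituting into Eq. (11), minimizing over $m$ and letting $n\to\infty$ gives the required bound. ∎
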